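\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\SL}{\operatorname{SL}(2,\mathbb{R})}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{conv}{Convention}

\begin{document}


\title[Siegel--Veech constants through zippered rectangles]{Siegel--Veech constants for strata of quadratic differentials through zippered rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goujard's formula, which expresses the Siegel--Veech constants of a configuration with cylinders through the volume of its boundary stratum. The configuration and the boundary stratum are described by one finite family of zippered rectangles. As a result the proof needs no surgeries and no estimate on the thin part of the stratum.
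\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cylinders and configurations on half-translation surfaces}

Throughout the paper $\cQ(\alpha)$ is a connected stratum of quadratic differentials which have at most simple poles and are not squares of Abelian differentials. Its points are flat surfaces $S$ with conical singularities and linear holonomy $\{\pm1\}$. We write $A$ for the area of $S$, and $d=\dim_\C\cQ(\alpha)$.

Some families of saddle connections keep the ratios of their lengths under all small deformations of $S$. By \cite[Proposition 1]{MZ} these are the families of \emph{\^homologous} saddle connections. The combinatorial type of a maximal such family is a \emph{configuration} $\cC$, and the \emph{length} $w$ of the family is that of its shortest member.

Cutting $S$ along the family produces $q_1$ \emph{thin} cylinders of circumference $w$, $q_2$ \emph{thick} cylinders of circumference $2w$, and some other pieces. These other pieces, with each boundary circle replaced by a point, determine a product of strata $\cQ(\alpha')$ called the \emph{boundary stratum}. We put $q=q_1+q_2$ and $d'=\dim_\C\cQ(\alpha')$.

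\subsection{Counting cylinders}

Let $N(S,\cC,L)$ be the number of families of type $\cC$ on $S$ of length at most $L$. Let $N_{cyl}(S,\cC,L)$ be the number of cylinders of circumference at most $L$ cut out by families of type $\cC$. Let $N_{area}(S,\cC,L)$ be the sum of the areas of these cylinders, divided by $A$. By a theorem of Eskin and Masur \cite{EM}, each of the three limits
\[
c_*(\cC)=\lim_{L\to\infty}\frac{A\cdot N_*(S,\cC,L)}{\pi L^2}
\]
exists and has the same finite value for almost all $S$. These values are the Siegel--Veech constants of $\cC$.

\subsection{Principal result}

We give a new proof of the main theorem of \cite{G}.

\begin{theorem}[Goujard]\label{th:main}
Suppose that $\cC$ is admissible for $\cQ(\alpha)$, that $q\geq1$, and that the boundary stratum is not empty. Then
\begin{align}
c(\cC)&=\frac{M}{2^{q+2}}\,\frac{(d'-1)!}{(d-2)!}\,\frac{\Vol\cQ_1(\alpha')}{\Vol\cQ_1(\alpha)},\label{eq:c}\\
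c_{cyl}(\cC)&=\Big(q_1+\frac{q_2}{4}\Big)\,c(\cC),\label{eq:ccyl}\\
c_{area}(\cC)&=\frac{c_{cyl}(\cC)}{d-1},\label{eq:carea}
\end{align}
where $M=M_sM_c/M_t$ is the combinatorial constant defined in \S~\ref{ss:constants}.
\end{theorem}

In \cite{G} the symmetries that enter $M$ are treated by cases, whereas we use one rule. The two descriptions are compared in \S~\ref{ss:compare}, where we also point out a factor in \cite{G} whose value depends on the convention for volumes.

The idea of the proof is to make the family horizontal and to cut the complement of the cylinders into rectangles, using vertical segments of length $1$. The heights of the rectangles satisfy conditions that do not involve $w$. The horizontal lengths $\ell$ satisfy a linear system $B\ell=w\beta$, and the same system with $w=0$ describes the boundary stratum. The integral of $e^{-2A}$ over the surfaces with a given $w>0$ is independent of $w$, by $\SL$-invariance. We compute it by letting $w\to0$ in finitely many polyhedra.

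\subsection{Historical remarks}

Eskin, Masur and Zorich \cite{EMZ} expressed Siegel--Veech constants through volumes for Abelian differentials. Their method was carried over to quadratic differentials by Athreya, Eskin and Zorich \cite{AEZ} in genus $0$, and by Goujard \cite{G} in every genus. Chen, Goujard and M\"oller \cite{CGM} use the multi-scale compactification to obtain formulas of this kind for invariant submanifolds of REL zero, which include the strata with only odd singularities. Rafi and Zorich \cite{RZ} apply Theorem~\ref{th:main} to the asymptotics of volumes.

The proof in \cite{G} has four steps. Surfaces with several short families are discarded by the estimates of \cite{EM,MS}. The other surfaces with a short family are rebuilt from the boundary stratum by the local and non-local surgeries of \cite{EMZ,MZ}. The measure is factored in a homology basis adapted to these surgeries. Finally, iterated integrals over cones are evaluated, once for $c$ and once for $c_{area}$.

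None of these steps is used below. From \cite{MZ} we take only the notion of a configuration and the list of five graphs, both of which are needed to state the theorem. Apart from standard facts on period coordinates and horizontal foliations, the only other input is the Siegel--Veech formula.

Our tools are classical. Zippered rectangles are due to Veech \cite{V1}; see \cite{BL} for quadratic differentials. The unfolding in \S~\ref{ss:unfold} is the usual one for Siegel-type formulas. The weight $e^{-2A}$ is the Gaussian device for computing the volume of a ball. The Abelian version of \eqref{eq:carea} is due to Vorobets \cite{Vo}; see also \cite{BG}. Integration over the cylinders with their complement held fixed appears, for instance, in \cite{ACMSS}. What we have not found in the literature is the comparison with the boundary stratum in \S\S~\ref{ss:rect}--\ref{ss:limit}.

\subsection{Structure of the paper}

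Section~\ref{s:pre} fixes the normalizations and states the results that we quote. Section~\ref{s:comp} proves Theorem~\ref{th:main}. Section~\ref{s:ex}, on which the proof does not depend, compares conventions and tests the formula on two strata.

\section{Preliminaries}\label{s:pre}

\subsection{Choice of normalization}

Let $(\hat S,\omega)$ be the orientation double cover of $S$, let $\sigma$ be its involution, and let $\hat\Sigma$ be the preimage of the set of zeros and poles. The stratum has local coordinates in $H\otimes\C$, where $H=H^1_-(\hat S,\hat\Sigma;\R)$. A \emph{period} is the integral along a path in $\hat S$ with both ends in $\hat\Sigma$. We view it both as a complex number attached to $S$ and as a linear form on $H$.

\begin{conv}
As in \cite{AEZ,G}, let $\Lambda\subset H$ be the lattice dual to the group $H_1^-(\hat S,\hat\Sigma;\Z)$ of anti-invariant classes. The measure $\mu$ is the Lebesgue measure for which $\Lambda\oplus i\Lambda$ has covolume $1$.
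\end{conv}

Leaving the preimages of the poles out of $\hat\Sigma$, as in \cite{G}, gives the same group, because the boundary of an anti-invariant class involves no fixed point of $\sigma$. The following description of $\Lambda$ is known; we include a proof.

\begin{lemma}\label{lem:lattice}
A class in $H$ belongs to $\Lambda$ if and only if all its periods lie in $\frac12\Z$.
\end{lemma}

\begin{proof}
For $\xi\in H$ we have $\xi(e-\sigma e)=2\xi(e)$. So it suffices to write every anti-invariant integer class as $e-\sigma e$. Triangulate $S$ with vertices at the singularities, and lift. Then $\sigma$ acts freely on edges and on triangles. Let $c$ be a $1$-chain with $c+\sigma c=\partial f$. The $2$-cycle $f-\sigma f$ is anti-invariant and is a multiple of the invariant cycle $[\hat S]$, so it is zero. Hence $f=g+\sigma g$ for some $g$. The chain $c-\partial g$ is then anti-invariant, so it has the form $e-\sigma e$.
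\end{proof}

\begin{conv}\label{conv:vol}
On strata of Abelian differentials, and on products of strata, $\mu$ is also normalized by half-integer periods. Singularities and marked points are labeled, and a surface is weighted by the inverse of the number of its automorphisms. For such a space $\cQ$ of complex dimension $n$ we put $\Vol\cQ_1=2n\,\mu\{A\leq1/2\}$.
\end{conv}

By homogeneity $\mu\{2A\leq u\}=u^n\Vol\cQ_1/2n$. Therefore
\begin{equation}\label{eq:gauss}
\int_\cQ e^{-2A}\,\dd\mu=\frac{(n-1)!}{2}\Vol\cQ_1,
\qquad
\int_\cQ \frac{e^{-2A}}{A}\,\dd\mu=(n-2)!\,\Vol\cQ_1 .
\end{equation}
The first integral is multiplicative on products, and the volume of an Abelian stratum is $2^n$ times its usual value. So our volumes obey the rules of \cite[\S~3.4]{G}.

\subsection{Configurations and their graphs}\label{ss:config}

Cutting $S$ along a family of parallel saddle connections gives compact flat surfaces with boundary, which we call \emph{pieces}. A piece is a cylinder, another surface with trivial holonomy ($\oplus$), or a surface with non-trivial holonomy ($\ominus$). Each boundary circle is a cyclic sequence of \emph{sides} separated by \emph{corners}. A corner has angle $(k+1)\pi$, where $k\geq0$ is the number of rays that enter the piece from this corner parallel to the boundary.

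The configuration records the nature of each piece, its circles with the numbers $k$, the pairing of the sides, and the location of each labeled singularity. It is \emph{admissible} if it is the type of a maximal \^homologous family on a set of surfaces of positive measure. Its graph has a vertex for each piece and an edge for each saddle connection. By \cite[Theorem 2]{MZ} this graph is one of the following:
\begin{itemize}
\item[a)] a chain with a vertex $\ominus$ at each end;
\item[b)] a loop through one vertex $\ominus$;
\item[c)] a chain with a vertex $\ominus$ at one end and a loop at the other;
\item[d)] two disjoint loops joined by a chain;
\item[e)] two loops with one common vertex.
\end{itemize}
All vertices other than the listed vertices $\ominus$ have trivial holonomy.

In a piece with trivial holonomy the vectors of the sides, oriented as the boundary, add up to zero. So at a vertex of valence two they are opposite. At a vertex of valence three they are $u,u,-2u$, where the first two belong to the loop. At a vertex of valence four they are $u,u$ for one loop and $-u,-u$ for the other. Indeed, the only alternative is that each loop has two opposite sides, and then $S$ would have trivial holonomy.

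Thus $\cC$ prescribes the length, $w$ or $2w$, of every side, and the relative directions of the sides in every piece with trivial holonomy. In particular,
\begin{equation}\label{eq:perimeter}
\text{a piece $\ominus$ has perimeter $w$ in type a), and $2w$ otherwise.}
\end{equation}
These relations are homological, so they survive small deformations. Conversely, any pieces with the prescribed data glue into a surface of $\cQ(\alpha)$ on which the sides form a \^homologous family.

Two saddle connections whose periods are not proportional as linear forms are parallel only on a null set. We may therefore define an \emph{occurrence} of $\cC$ to be a family of type $\cC$ that consists of \emph{all} the saddle connections in its direction. This changes the functions $N_*$ only on a null set.

\subsection{The boundary stratum and the constant $M$}\label{ss:constants}

For a boundary circle $b$ of a piece $\oplus$ or $\ominus$, let $D_b$ be the sum of the numbers $k$ over its corners. To this piece we associate the stratum of closed surfaces with the same interior singularities and, for each circle $b$, one more labeled point $z_b$ of angle $D_b\pi$. It is a stratum of Abelian differentials for $\oplus$ and of quadratic differentials for $\ominus$. The product of these strata is $\cQ(\alpha')$. We set
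\[
M_c=\begin{cases}4^q&\text{in type a),}\\ 4^{q+1}&\text{otherwise,}\end{cases}
\qquad
M_s=\prod_{b\text{ on a piece }\ominus}D_b\ \cdot\prod_{b\text{ on a piece }\oplus}\frac{D_b}{2}.
\]
A \emph{symmetry} of $\cC$ is a permutation of its sides that preserves all its data, including the labels. We let $M_t$ be the number of symmetries. A \emph{naming} of an occurrence is a bijection between its sides and those of $\cC$ that respects the data. Every occurrence has exactly $M_t$ namings.

\subsection{Two classical facts}

The first is the structure of a directional foliation \cite[\S~11]{St}. After removing all horizontal saddle connections from a flat surface, each component is either a cylinder or \emph{minimal}. Minimal means that every horizontal ray that does not end at a singularity is dense in the component. In particular $D_b\geq1$, since otherwise the leaves near $b$ would be closed.

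The second is the Siegel--Veech formula \cite{V2,EM}; see also \cite{Vo} for the weight by area. It says that for every $L>0$ the mean of $N_*(S,\cC,L)$ over the surfaces of area $A$ equals $c_*(\cC)\pi L^2/A$. Together with \eqref{eq:gauss} it gives
\begin{align}
\int_{\cQ(\alpha)} N_*(S,\cC,L)\,e^{-2A}\,\dd\mu&=c_*(\cC)\,\pi L^2\,(d-2)!\,\Vol\cQ_1(\alpha),\label{eq:SV1}\\
\int_{\cQ(\alpha)} A\,N_*(S,\cC,L)\,e^{-2A}\,\dd\mu&=c_*(\cC)\,\pi L^2\,\frac{(d-1)!}{2}\,\Vol\cQ_1(\alpha).\label{eq:SV2}
\end{align}

\section{Computation of the Siegel--Veech constants}\label{s:comp}

\subsection{Reduction to horizontal occurrences}\label{ss:unfold}

Let $\cX$ be the set of surfaces of $\cQ(\alpha)$ equipped with a named occurrence of $\cC$. Such objects have no automorphisms. If we allowed further saddle connections in the same direction, they would form a manifold with the same period coordinates as $\cQ(\alpha)$. The set $\cX$ is an $\SL$-invariant Borel subset of this manifold, so it carries the measure $\mu$.

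Let $\pm v$ be the period of a chosen shortest saddle connection of $\cC$. Put $H_0=\ker v\subset H$, and define $\rho>0$ by $v(\Lambda)=\rho\Z$. Lemma~\ref{lem:rho} will show that $\rho$ depends only on $\cC$. The level sets of $v$ are modeled on translates of $H_0\otimes\C$. Let $\nu$ be the Lebesgue measure on them normalized by $\Lambda\cap H_0$. Then $\dd\mu=\rho^{-2}\,\dd^2v\,\dd\nu$.

The group $\SL$ permutes the level sets transitively. It preserves $\nu$, because it acts on $H_0\otimes\C$ with determinant $1$. For $w>0$ let $\cX_w$ be the level set $v=\pm w$, on which the occurrence is horizontal of length $w$. The disc of radius $L$ in $\C/\pm$ has area $\pi L^2/2$. Hence, for every $\SL$-invariant function $f\geq0$ on $\cX$,
\begin{equation}\label{eq:unfold}
\int_{\cX\cap\{|v|\leq L\}}f\,\dd\mu=\frac{\pi L^2}{2\rho^2}\int_{\cX_1}f\,\dd\nu .
\end{equation}

We also define a space $\cX_0$. For a surface in $\cX_w$, let $Y$ be the disjoint union of its pieces $\oplus$ and $\ominus$. Going around a circle $b$ of $Y$, one meets the sides and the $D_b$ horizontal rays in a cyclic order fixed by $\cC$, so the rays inherit names. On each piece $\oplus$ we fix the sign of the Abelian differential by asking that a chosen side point to the right. The rays then point alternately right and left, in a way prescribed by $\cC$.

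Let $\cX_0$ be the set of surfaces $Y\in\cQ(\alpha')$ without horizontal saddle connections, equipped with a naming of the horizontal rays at each point $z_b$. The naming must respect the cyclic order and, on Abelian components, the directions. A surface has $M_s$ such namings. So, writing $\nu$ for the lift of $\mu$ to $\cX_0$,
\begin{equation}\label{eq:X0}
\int_{\cX_0}e^{-2A}\,\dd\nu=M_s\,\frac{(d'-1)!}{2}\,\Vol\cQ_1(\alpha').
\end{equation}
We think of $z_b$ as a circle whose sides have length $0$.

\subsection{Decomposition into rectangles}\label{ss:rect}

Choose once and for all one side in each piece $\oplus$ or $\ominus$ of $\cC$. For $w\geq0$, let $I$ be the union of the vertical segments of length $1$ that enter $Y$ from the initial points of these sides, at a right angle to them. When $w=0$, such a segment leaves $z_b$ between the two rays that enclose the chosen side. Let $\cX_w^\circ\subset\cX_w$ be the subset where
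\begin{itemize}
\item[(i)] the segments meet no side and no singularity after their origins;
\item[(ii)] the horizontal leaves through their free ends meet no singularity.
\end{itemize}
Here and below, corners and marked points count as singularities.

\begin{lemma}\label{lem:exhaust}
The set $\cX_0^\circ$ has full measure in $\cX_0$. For every $\SL$-invariant function $f\geq0$ on $\cX$,
\[
\int_{\cX_1}f\,\dd\nu=\lim_{w\to0^+}\int_{\cX_w^\circ}f\,\dd\nu .
\]
\end{lemma}

\begin{proof}
If (i) holds and (ii) fails, some period has imaginary part $1$. This happens only on a countable union of hyperplanes, so (ii) can be ignored. For $w=0$, condition (i) fails only if there is a vertical saddle connection, which again happens on a null set.

For $w>0$, the matrix $\operatorname{diag}(1/w,w)$ maps $\cX_w$ onto $\cX_1$. It turns (i) into the same condition for segments of length $w$. Every surface of $\cX_1$ satisfies this condition when $w$ is small enough, and we conclude by monotone convergence.
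\end{proof}

Take a surface in $\cX_w^\circ$ with $w\geq0$. From the singularities and from the free ends of $I$, draw all the horizontal rays that enter the interior of $Y$. By minimality each ray meets $I$, and we stop it there. We call the resulting segments \emph{cuts}.

The endpoints of the cuts divide the two banks of each segment of $I$ into intervals. The leaves that start from one interval return to $I$ together, since only a singularity or a free end could separate them. So they fill a rectangle. By minimality these rectangles tile $Y$.

The \emph{diagram} $\tau$ of the surface records how the rectangles are glued along the cuts, the order of their vertical edges on each bank, and all names and labels. The order along the banks numbers the cuts and the rectangles. The diagram need not mention the sides, because $\cC$ tells where they lie: on the horizontal edges, between two consecutive named rays or between such a ray and $I$. Thus diagrams for different values of $w\geq0$ are objects of the same kind. Let $\cT$ be the set of diagrams that occur for at least one $w\geq0$. It is finite, since the number of cuts is fixed.

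Fix $\tau\in\cT$, and call one horizontal edge of each rectangle its top. Let $y=(y_R)$ be the heights of the rectangles and $\ell=(\ell_s)$ the lengths of the cuts. They satisfy
\begin{align}
&y>0,\quad\text{the heights along each bank add up to }1,\label{eq:y}\\
&\ell>0,\quad B\ell=w\beta.\label{eq:l}
\end{align}
The system $B\ell=w\beta$ says that the top and the bottom of each rectangle have the same length. Namely, $(B\ell)_R$ is the length of the cuts on the top of $R$ minus that on its bottom, and $w\beta_R$ is the length of the sides on its bottom minus that on its top. The matrix $B$ and the vector $\beta$ are integral and depend only on $\tau$. Let $P_\tau(w)$ be the set of solutions of \eqref{eq:l}; it may be empty.

For $w>0$ the $j$-th cylinder has circumference $w_j\in\{w,2w\}$, height $h_j>0$ and area $a_j=w_jh_j$. Its corners are named, so it has a well-defined twist $t_j\in\R/w_j\Z$.

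\begin{lemma}\label{lem:rect}
There are Borel sets $\Delta_\tau$ of solutions of \eqref{eq:y}, independent of $w$, such that these coordinates give bijections
\begin{align*}
\cX_0^\circ&\simeq\bigsqcup_{\tau\in\cT}\Delta_\tau\times P_\tau(0),\\
\cX_w^\circ&\simeq\bigsqcup_{\tau\in\cT}\Delta_\tau\times P_\tau(w)\times\prod_{j=1}^q\big(\R_{>0}\times\R/w_j\Z\big)\qquad(w>0).
\end{align*}
\end{lemma}

\begin{proof}
The diagram and the coordinates determine the surface. Conversely, take any $\tau\in\cT$, any $w\geq0$ and any solution of \eqref{eq:y} and \eqref{eq:l}. A horizontal edge without a cut would be a whole circle with $D_b=0$, which is impossible. So all the rectangles have positive width, even when $w=0$. Glue them along the cuts and along $I$.

A corner with $k$ rays gets the angle $(k+1)\pi$ when $w>0$, and $z_b$ gets the angle $D_b\pi$ when $w=0$. The angles at the interior singularities are read on $\tau$. So is the holonomy: slitting along $I$ does not change it, so it is trivial exactly when the tops can be chosen so that every cut joins a top to a bottom. In that case $\tau$ also gives the directions of the rays, and hence of the sides. So the glued surface $Y$ has the data prescribed by $\cC$. For $w>0$ it can be completed by arbitrary cylinders.

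The result belongs to $\cX_w^\circ$ if and only if no interior horizontal segment of $Y$ has both ends among the singularities and the free ends of $I$. This means that no cut, when prolonged, runs backwards into a cut. The itinerary of a leaf through the rectangles depends only on $\tau$ and $y$. So this condition defines a Borel set $\Delta_\tau$ of vectors $y$, the same for all $\ell$ and $w$.
\end{proof}

\subsection{Description of the measure}

The equations in \eqref{eq:y} and \eqref{eq:l} define affine spaces. Let $\dd y$ and $\dd\ell$ be the Lebesgue measures on them, normalized by the half-integer vectors of the parallel linear spaces. For every $w$, the measure $\dd\ell$ is thus a translate of one measure on $\ker B$.

\begin{lemma}\label{lem:measure}
We have $\dd\nu=\dd y\,\dd\ell$ on $\cX_0^\circ$, and $\dd\nu=\dd y\,\dd\ell\prod_j4\,\dd h_j\,\dd t_j$ on $\cX_w^\circ$ for $w>0$. Moreover, for $\tau\in\cT$, no coordinate $\ell_s$ vanishes identically on $\ker B$.
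\end{lemma}

\begin{proof}
We treat $w>0$. For $w=0$, omit $t,h,w$ and read $H_0=H$.

Let $\eta_s\in(0,1)$ be the position on $I$ of the endpoint of a cut $s$. Consider the path that climbs $I$ to this endpoint and follows $s$ backwards. If $s$ starts at a free end, let the path then go back down $I$. With a suitable sign, its period is
\[
p_s=\ell_s\pm i\eta_s\qquad\text{or}\qquad p_s=\ell_s\pm i\eta_s\pm i .
\]
The heights $y_R$ are differences of the numbers $0$, $1$ and $\eta_s$. The numbers $w$ and $t_j+ih_j$ are periods.

Conversely, any path between singularities can be pushed onto the edges of the rectangles, the sides, and one segment across each cylinder. So the real part of any period is an integer combination of $\ell,t,w$, and its imaginary part is an integer combination of $y,h$.

These formulas remain valid under small changes of the periods that keep $v$ real, and under small changes of the coordinates. Hence they are inverse to each other, and both have integer coefficients. By Lemma~\ref{lem:lattice}, the real parts give an identification
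\begin{equation}\label{eq:ident}
H\simeq\{(\ell,t,w): B\ell=w\beta\},\qquad \Lambda\simeq\{\text{half-integer solutions}\}.
\end{equation}
In the same way, the imaginary parts identify $H_0$ with the affine space of pairs $(y,h)$, and $\Lambda\cap H_0$ with its half-integer translations. This gives the formula for $\nu$.

Finally, apply \eqref{eq:ident} at a surface with diagram $\tau$. The imaginary part of its period vector lies in $H_0$, and $\operatorname{Im}p_s\neq0$. So the linear form $p_s$ is not zero on $H_0\simeq\ker B\times\R^q$. Under \eqref{eq:ident} this form is $\ell_s$.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $\tau\in\cT$ and $m\in\Z$. The system $B\ell=m\beta$ has an integer solution if and only if $m$ is even or $\cC$ is not of type \textup{a)}. Consequently $\rho^{-2}=M_c/4^q$ on all of $\cX$.
\end{lemma}

\begin{proof}
The system splits according to the components of $Y$, so consider one component. Its rectangles and cuts are the vertices and edges of a graph. This graph is connected, because $I$ does not disconnect the component. Exchanging the top and the bottom of a rectangle only changes the sign of one equation. We may therefore assume that every cut in a spanning tree joins a top to a bottom.

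The columns of $B$ that correspond to the tree generate all integer vectors with sum zero. Any other column has sum $0$ if its cut joins a top to a bottom, and sum $\pm2$ otherwise.

For a piece $\oplus$ the second case does not occur. The image of $B$ then consists of the vectors with sum zero, and $\sum\beta_R=0$ because the vectors of the sides add up to zero. For a piece $\ominus$ the second case does occur, and the image consists of the vectors with even sum. By \eqref{eq:perimeter}, $\sum\beta_R$ is then odd exactly in type a). This proves the first claim.

By \eqref{eq:ident}, on $\cX_w^\circ$ we get $\rho=1$ in type a) and $\rho=1/2$ otherwise. The number $\rho$ is $\SL$-invariant. Every point of $\cX$ can be moved into $\cX_1$, and then by a diagonal matrix into $\cX_w^\circ$, for all small $w$ outside a countable set. So these values hold everywhere.
\end{proof}

\subsection{Passage to the boundary stratum}\label{ss:limit}

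\begin{proposition}\label{prop:key}
We have
\[
\int_{\cX_1}e^{-2A}\,\dd\nu=2^q\int_{\cX_0}e^{-2A}\,\dd\nu,
\qquad
\int_{\cX_1}a_j\,e^{-2A}\,\dd\nu=\frac12\int_{\cX_1}e^{-2A}\,\dd\nu
\]
for each cylinder $j$.
\end{proposition}

\begin{proof}
The area $A_Y(y,\ell,w)$ of $Y$ is bilinear in $y$ and $(\ell,w)$. For $w\geq0$ put
\[
J_\tau(w)=\int_{\Delta_\tau}\int_{P_\tau(w)}e^{-2A_Y}\,\dd\ell\,\dd y .
\]
We have $A=A_Y+\sum a_j$, and each cylinder contributes the factor
\[
\int_0^{w_j}\!\!\int_0^\infty e^{-2w_jh}\,4\,\dd h\,\dd t=2 .
\]
With the extra weight $a_j=w_jh$ this factor becomes $1$. So the second identity holds on every $\cX_w^\circ$, and Lemma~\ref{lem:exhaust} gives it on $\cX_1$. Lemmas~\ref{lem:exhaust}--\ref{lem:measure} also give
\[
\int_{\cX_1}e^{-2A}\,\dd\nu=2^q\lim_{w\to0^+}\sum_{\tau\in\cT}J_\tau(w),
\qquad
\int_{\cX_0}e^{-2A}\,\dd\nu=\sum_{\tau\in\cT}J_\tau(0).
\]
Since $\cT$ is finite, it remains to prove that $J_\tau(w)\to J_\tau(0)$ for each $\tau$.

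First, $J_\tau(1)\leq\int_{\cX_1}e^{-2A}\dd\nu$, and this integral is finite by \eqref{eq:SV1} and \eqref{eq:unfold}. Next, $P_\tau(w)$ is not empty for some $w>0$. This needs proof only if $\tau$ comes from $\cX_0^\circ$. In that case, add to a point of $P_\tau(0)$ a small multiple of a solution of $B\ell=2\beta$, which exists by Lemma~\ref{lem:rho}. By homogeneity we can therefore fix $\ell^*\in P_\tau(1)$.

The substitution $\ell=x+w\ell^*$ gives
\[
J_\tau(w)=\int_{\Delta_\tau}\int_{\ker B}\mathbf 1\{x+w\ell^*>0\}\;e^{-2A_Y(y,x,0)}\,e^{-2wA_Y(y,\ell^*,1)}\,\dd x\,\dd y .
\]
Since $\ell^*>0$, the indicator function decreases to $\mathbf 1\{x\geq0\}$ as $w$ decreases to $0$. Since $0<y_R\leq1$, we have $0\leq A_Y(y,\ell^*,1)\leq C$ for some constant $C$. So for $w\leq1$ the integrand is at most $e^{2C}$ times the integrand of $J_\tau(1)$. By dominated convergence,
\[
\lim_{w\to0^+}J_\tau(w)=\int_{\Delta_\tau}\int_{\ker B}\mathbf 1\{x\geq0\}\;e^{-2A_Y(y,x,0)}\,\dd x\,\dd y .
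\]
By Lemma~\ref{lem:measure} each set $\{x_s=0\}$ is null in $\ker B$, so this integral equals $J_\tau(0)$.
\end{proof}

\subsection{Computation of $c(\cC)$}

Take $f=e^{-2A}$ in \eqref{eq:unfold}. Each occurrence has $M_t$ namings, so the left-hand side is $M_t$ times the integral in \eqref{eq:SV1} for $N_*=N$. The right-hand side is given by Lemma~\ref{lem:rho}, Proposition~\ref{prop:key} and \eqref{eq:X0}. We obtain
\[
M_t\,c(\cC)\,\pi L^2\,(d-2)!\,\Vol\cQ_1(\alpha)
=\frac{\pi L^2}{2}\cdot\frac{M_c}{4^q}\cdot2^q\cdot M_s\,\frac{(d'-1)!}{2}\,\Vol\cQ_1(\alpha'),
\]
which is \eqref{eq:c}.

\subsection{Computation of $c_{cyl}(\cC)$ and $c_{area}(\cC)$}

A thin cylinder is counted when $|v|\leq L$, and a thick one when $|v|\leq L/2$. So, as in \cite{G},
\[
N_{cyl}(S,\cC,L)=q_1N(S,\cC,L)+q_2N(S,\cC,L/2),
\]
and \eqref{eq:ccyl} follows.

The quantity $A\,N_{area}$ counts the same cylinders with the weights $a_j$. Apply \eqref{eq:unfold} to $a_je^{-2A}$ and to $e^{-2A}$, with the bound $L$ or $L/2$ that corresponds to the cylinder $j$, and sum over $j$. Proposition~\ref{prop:key} gives
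\[
\int_{\cQ(\alpha)}A\,N_{area}(S,\cC,L)\,e^{-2A}\,\dd\mu=\frac12\int_{\cQ(\alpha)}N_{cyl}(S,\cC,L)\,e^{-2A}\,\dd\mu .
\]
By \eqref{eq:SV1} and \eqref{eq:SV2} this reads $(d-1)!\,c_{area}(\cC)=(d-2)!\,c_{cyl}(\cC)$. This is \eqref{eq:carea}, and Theorem~\ref{th:main} is proved. \qed

\section{Symmetries and examples}\label{s:ex}

\subsection{Comparison of conventions}\label{ss:compare}

The constant $M_c$ is the same here and in \cite{G}. The constants $M_t$ and $M_s$ differ only in the way symmetries are recorded.

We have in fact computed the constant that counts named occurrences. So if namings are counted modulo any subgroup of the symmetries, Theorem~\ref{th:main} holds with $M_t$ equal to the order of that subgroup. In \cite[\S~3.3.1]{G} only the symmetries that make a twist ambiguous are kept at this stage. Put $o_j=2$ if some symmetry exchanges the two sides of a boundary circle of the thick cylinder $j$, and $o_j=1$ otherwise. Two such sides belong to one loop of the graph, and the symmetry can be taken to be the identity outside this loop. It is then an involution, and involutions of different loops commute. One such involution for each $j$ with $o_j=2$ generates a subgroup of order $\prod o_j$, which is the constant $M_t$ of \cite{G}. Further symmetries are handled in \cite[\S~3.6]{G} when the configurations are summed.

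In \cite[\S~3.5]{G} one finds $M_s=K/\prod_i|\Gamma(S_i)|$, where $K$ is our $M_s$ multiplied by $2$ for each piece $\oplus$. The factor $|\Gamma(S_i)|$ accounts for the symmetries of a boundary surface $S_i$, so its value depends on how the stratum of $S_i$ is measured. With Convention~\ref{conv:vol}, our proof shows that it is $2$ for every $\oplus$ and $1$ for every $\ominus$. If instead one identifies $\omega$ with $-\omega$ and drops the weights, the volumes change, and $|\Gamma(S_i)|$ becomes the number of automorphisms of a generic $S_i$ as a half-translation surface.

The rule in \cite{G} is phrased in this second way: the factor is $2$ for tori and for certain hyperelliptic surfaces, and $1$ otherwise. Where it differs from ours, for instance for a non-hyperelliptic piece $\oplus$, it should not be combined with the volumes of Convention~\ref{conv:vol}. The result would be off by a factor $2$ for each such piece.

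\subsection{Two strata of small dimension}

We test the constants with the volumes listed in \cite[\S~6.1]{G}. With Convention~\ref{conv:vol}, the strata $\cH(0)$ and $\cH(0,0)$ have volumes $4\pi^2/3$ and $8\pi^2/3$.

\subsubsection{$\cQ(1^4)$}
Here $d=6$ and the volume is $\pi^6/15$. All configurations with cylinders have $M=16$. Six of them have type b), one thin cylinder, and boundary stratum $\cQ(1^2,-1^2)$ of volume $\pi^4/3$. Each gives $\pi^2c_{area}=1/2$. The other three have type e), one thick cylinder, and boundary stratum $\cH(0)\times\cH(0)$ of volume $4\pi^4/27$. Each gives $\pi^2c_{area}=1/18$. The total is $19/6$, the value known from \cite{EKZ}.

\subsubsection{$\cQ(8)$}
Here $d=5$ and the volume is $10\pi^4/27$. There are three configurations with cylinders. They have type e), only thin cylinders, and $M_s=1$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
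\hline
\text{Boundary stratum}&q&M_t&\pi^2c_{area}\\
\hline
\cH(0)&2&2&3/5\\
\cH(0,0)&1&2&3/5\\
\cH(0,0)&1&1&6/5\\
\hline
\end{array}
\]
The total is $12/5$, the value known from \cite{CM,EKZ}.

\end{document}
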